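\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newenvironment{xpl}{\par\medskip\noindent{\bf Example}\ }{\hfill $\diamondsuit$\par\bigskip}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\ro}{\mathring{r}}

\begin{document}

\title[Curvature estimates from a single monopole]{Curvature estimates from a single monopole, $G$-monopole classes, and Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C. Sung's theorem that a $G$-monopole class on a closed oriented $4$-manifold bounds the $L^2$-norm of the Ricci curvature of every $G$-invariant metric from below, and obstructs $G$-invariant quasi-nonsingular solutions of the normalized Ricci flow.

We show that the underlying Weyl curvature estimate of C. LeBrun follows from one solution $(A,\Phi)$ of the Seiberg-Witten equations for the given metric, by applying the Weitzenb\"ock formula to $F_A^+/|\Phi|$ in place of $F_A^+$. Neither the metric nor the equations have to be changed, so the group plays no role in the analysis.
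\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth closed oriented 4-manifold. A Riemannian metric $g$ and a Spin$^c$ structure $\s$ on $X$ determine the Seiberg-Witten equations
\begin{equation}\label{SW}
D_A\Phi=0,\qquad F_A^+=\Phi\otimes\Phi^*-\frac{|\Phi|^2}{2}\mathrm{Id}.
\end{equation}
Suppose that a compact Lie group $G$ acts smoothly on $X$ and that $\s$ is $G$-equivariant. Following C. Sung \cite{sung1}, one calls $c_1(\s)$ a \emph{$G$-monopole class} if (\ref{SW}) has a $G$-invariant solution whenever $g$ is $G$-invariant.

We write $s$, $Ric$, $\ro$, and $W^+$ for the scalar, Ricci, trace-free Ricci, and self-dual Weyl curvatures of $g$. The self-dual part of the harmonic representative of $c_1(\s)$ is $c_1^+(\s)$, and $\chi$ and $\tau$ are the Euler characteristic and the signature. With $\bar s$ the mean value of $s$, the normalized Ricci flow on $X$ is
$$\frac{\partial g}{\partial t}=-2Ric+\frac{\bar s}{2}\,g.$$
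A solution is \emph{quasi-nonsingular} \cite{Ishida} if it exists for all $t\geq 0$ and has uniformly bounded scalar curvature. Along a solution, $c_1^{+_t}$ stands for $c_1^+$ with respect to $g(t)$.

The purpose of this paper is to give a simpler proof of the main result of \cite{sung2}, stated there as Theorem 2.1, Corollary 2.2, and Theorem 2.3.

\begin{thm}[Sung]\label{main}
Let a compact Lie group $G$ act smoothly on a smooth closed oriented $4$-manifold $X$, and let $c_1(\s)$ be a $G$-monopole class.
\begin{enumerate}
\item[(i)] Every $G$-invariant metric on $X$ satisfies
\begin{align}
\frac{1}{4\pi^2}\int_X\Big(\frac{s^2}{24}+2|W^+|^2\Big)d\mu&\geq\frac23(c_1^+(\s))^2,\label{est1}\\
\frac{1}{8\pi^2}\int_X|Ric|^2d\mu&\geq 2(c_1^+(\s))^2-(2\chi+3\tau)(X).\label{est2}
\end{align}
\item[(ii)] If such a metric is Einstein, then
$$(2\chi+3\tau)(X)\geq\frac23(c_1^+(\s))^2\geq\frac23c_1^2(\s).$$
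\item[(iii)] If $g(t)$ is a quasi-nonsingular solution of the normalized Ricci flow with $G$-invariant $g(0)$ and $\liminf_{t\to\infty}(c_1^{+_t}(\s))^2>0$, then
$$(2\chi+3\tau)(X)\geq\frac23\liminf_{t\to\infty}(c_1^{+_t}(\s))^2\geq\frac23c_1^2(\s).$$
\end{enumerate}
\end{thm}

The difficulty of the theorem lies in the estimate
\begin{equation}\label{lebrun}
\int_X(s-\sqrt6\,|W^+|)^2d\mu\geq72\pi^2(c_1^+(\s))^2,
\end{equation}
which C. LeBrun \cite{LB2} discovered for ordinary monopole classes. His method, begun in \cite{LB1}, is to insert $F_A^+$ into the Weitzenb\"ock formula for self-dual 2-forms and to compare the result with the Weitzenb\"ock formula for $\Phi$. As $F_A^+$ is quadratic in $\Phi$, the latter has to be weighted by $|\Phi|^2$, and what comes out is an $L^3$-estimate \cite[Proposition 2.1]{LB2}. We know of three ways in which the $L^2$-estimate has been reached.

The first \cite{LB2} adapts an idea of M. Gursky \cite{Gur} and solves a Yamabe-type problem for a modified scalar curvature. Sung takes this route, adding a uniqueness theorem to see that the minimizer is $G$-invariant. The second is LeBrun's simplification \cite{LB3, LB4}, which is also the proof in his recent survey \cite[Proposition 6.7]{LB5}. It uses the conformal invariance of the Dirac equation to transfer monopoles for the metrics $f^{-2}g$ back to $g$, derives a weighted estimate from H\"older's inequality, and takes a limit along a suitable sequence of functions $f$. The third, by M. Furuta and S. Matsuo \cite{FM}, builds the curvature into a perturbation of (\ref{SW}). It requires compactness and invariance theorems for the new equations, and assumes a nonzero Seiberg-Witten invariant.

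Our observation is that these steps are unnecessary if one inserts $F_A^+/|\Phi|$ instead. This form is homogeneous of degree one in $\Phi$, so the two Weitzenb\"ock formulae can be compared without a weight, and one application of the Cauchy-Schwarz inequality gives (\ref{lebrun}). The argument also proves more. It needs a solution of (\ref{SW}) for $g$ alone, whereas \cite{LB2, LB3, LB4, LB5} assume solutions throughout the conformal class of $g$.

The choice of this form is the only new ingredient. The pointwise inequality (\ref{kato}) below and the passage from (\ref{lebrun}) to (i) and (ii) are LeBrun's \cite{LB1, LB2}. The Ricci flow argument for (iii) is a condensed version of that of F. Fang, Y. Zhang, and Z. Zhang \cite[Lemmas 2.7 and 3.1]{FZZ}, who follow R. Hamilton \cite{Ham2}. All of these are proved here.

\section{Curvature estimates from a single monopole}

Our conventions are those of \cite{LB4}. In particular, $|W^+|^2$ is the sum of the squares of the eigenvalues of $W^+:\Lambda^+\to\Lambda^+$. In (\ref{SW}), imaginary self-dual 2-forms are identified with trace-free Hermitian endomorphisms of the positive spinor bundle by Clifford multiplication. This identification is parallel, and in a unitary basis the 2-form corresponding to
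$\left(\begin{smallmatrix}x&\bar z\\ z&-x\end{smallmatrix}\right)$
has squared norm $\frac12(x^2+|z|^2)$. Thus (\ref{SW}) gives $8|F_A^+|^2=|\Phi|^4$. Solutions are taken to be smooth, as they are after a gauge transformation.

We use three standard identities, which can be found in \cite[\S\S2--3]{LB4}. The Weitzenb\"ock formula for $D_A$ shows that a solution of (\ref{SW}) satisfies
\begin{equation}\label{W1}
\int_X\big(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\big)d\mu=0.
\end{equation}
The Weitzenb\"ock formula for the Hodge Laplacian shows that a smooth self-dual 2-form $\psi$ satisfies
\begin{equation}\label{W2}
\int_X\Big(|\nabla\psi|^2+\frac s3|\psi|^2-2\langle W^+\psi,\psi\rangle\Big)d\mu=\int_X|(d+d^*)\psi|^2d\mu\geq0.
\end{equation}
The Chern-Gauss-Bonnet and signature theorems give
\begin{equation}\label{GB}
(2\chi+3\tau)(X)+\frac{1}{8\pi^2}\int_X|\ro|^2d\mu=\frac{1}{4\pi^2}\int_X\Big(\frac{s^2}{24}+2|W^+|^2\Big)d\mu.
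\end{equation}

The parameter $\varepsilon$ in the following lemma only serves to make the form smooth at the zeros of $\Phi$.

\begin{lem}\label{test}
Let $(A,\Phi)$ solve (\ref{SW}), and let $\varepsilon>0$. Then the real self-dual $2$-form
$$\psi=\frac{\sqrt8\,iF_A^+}{\sqrt{|\Phi|^2+\varepsilon}}$$
satisfies $|\psi|^2=|\Phi|^4/(|\Phi|^2+\varepsilon)$ and $|\nabla\psi|\leq2|\nabla_A\Phi|$.
\end{lem}

\begin{proof}
The formula for $|\psi|^2$ follows from $8|F_A^+|^2=|\Phi|^4$. Fix a point and a tangent vector $v$ there. Choose a unitary basis of the positive spinors at this point in which $\Phi=(|\Phi|,0)$, and write $\nabla_{A,v}\Phi=(\xi,\eta)$. Differentiating the second equation of (\ref{SW}) gives
$$\nabla_vF_A^+=|\Phi|\begin{pmatrix}\mathrm{Re}\,\xi&\bar\eta\\ \eta&-\mathrm{Re}\,\xi\end{pmatrix}.$$
Summing the squared norms over an orthonormal basis of vectors $v$, we get
\begin{equation}\label{kato}
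8|\nabla F_A^+|^2\leq4|\Phi|^2|\nabla_A\Phi|^2.
\end{equation}
Put $\rho=\sqrt{|\Phi|^2+\varepsilon}$. Then
$$8|\nabla F_A^+|^2=|\nabla(\rho\psi)|^2=\rho^2|\nabla\psi|^2+\rho\,\langle d\rho,d|\psi|^2\rangle+|\psi|^2|d\rho|^2.$$
The middle term is nonnegative, because $\rho$ and $|\psi|^2$ are both smooth nondecreasing functions of $|\Phi|^2$. Hence $\rho|\nabla\psi|\leq2|\Phi||\nabla_A\Phi|\leq2\rho|\nabla_A\Phi|$.
\end{proof}

\begin{thm}\label{single}
Let $(X,g)$ be a smooth closed oriented Riemannian $4$-manifold with a Spin$^c$ structure $\s$. If (\ref{SW}) has a solution for $g$ and $\s$, then $g$ satisfies (\ref{lebrun}), (\ref{est1}), and (\ref{est2}).
\end{thm}

\begin{proof}
Since $W^+$ is symmetric and trace-free on a bundle of rank 3, its eigenvalues are at least $-\frac{\sqrt6}{3}|W^+|$. Applying (\ref{W2}) to the form of Lemma \ref{test} therefore gives
$$0\leq\int_X\Big(4|\nabla_A\Phi|^2+\frac{s+2\sqrt6\,|W^+|}{3}\cdot\frac{|\Phi|^4}{|\Phi|^2+\varepsilon}\Big)d\mu.$$
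The last fraction differs from $|\Phi|^2$ by at most $\varepsilon$. Letting $\varepsilon\to0$ and subtracting (\ref{W1}), we obtain
$$\int_X|\Phi|^4d\mu\leq\frac23\int_X(\sqrt6\,|W^+|-s)\,|\Phi|^2d\mu,$$
so that by the Cauchy-Schwarz inequality
$$\int_X|\Phi|^4d\mu\leq\frac49\int_X(s-\sqrt6\,|W^+|)^2d\mu.$$
On the other hand, $\frac{i}{2\pi}F_A$ represents $c_1(\s)$, so $c_1^+(\s)$ is the $L^2$-orthogonal projection of $\frac{i}{2\pi}F_A^+$ to the harmonic forms. Thus
\begin{equation}\label{hodge}
32\pi^2(c_1^+(\s))^2\leq8\int_X|F_A^+|^2d\mu=\int_X|\Phi|^4d\mu,
\end{equation}
and (\ref{lebrun}) is proved.

For every $\lambda>0$, the Cauchy-Schwarz inequality in $\mathbb R^2$ gives
$$(s-\sqrt6\,|W^+|)^2\leq(\lambda+3)\Big(\frac{s^2}{\lambda}+2|W^+|^2\Big),$$
and hence (\ref{lebrun}) implies
$$\frac{1}{4\pi^2}\int_X\Big(\frac{s^2}{\lambda}+2|W^+|^2\Big)d\mu\geq\frac{18}{\lambda+3}(c_1^+(\s))^2.$$
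The case $\lambda=24$ is (\ref{est1}). The case $\lambda=6$ is (\ref{est2}), since by (\ref{GB}) and $|Ric|^2=|\ro|^2+\frac{s^2}{4}$ the left-hand side then equals $(2\chi+3\tau)(X)+\frac{1}{8\pi^2}\int_X|Ric|^2d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
By the definition of a $G$-monopole class, Theorem \ref{single} applies to every $G$-invariant metric, which gives (i). If $\ro=0$, then (\ref{GB}) and (\ref{est1}) give the first inequality of (ii). The second holds for every metric, because $c_1^2=\|c_1^+\|_{L^2}^2-\|c_1^-\|_{L^2}^2$, where $c_1^-$ is the anti-self-dual harmonic part.
\end{proof}

\section{Ricci flow and $G$-monopole classes}

The obstruction to the flow can also be stated without a group, and the Spin$^c$ structure may depend on time.

\begin{thm}\label{flow}
Let $g(t)$ be a quasi-nonsingular solution of the normalized Ricci flow on a smooth closed oriented $4$-manifold $X$, and let $\delta>0$ and $t_0\geq0$. Suppose that for each $t\geq t_0$ the equations (\ref{SW}) for $g(t)$ have a solution in some Spin$^c$ structure $\s_t$ with $(c_1^{+_t}(\s_t))^2\geq\delta$. Then
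$$(2\chi+3\tau)(X)\geq\frac23\,\delta.$$
\end{thm}

\begin{proof}
We use the standard evolution equations \cite{Ham1}
\begin{equation}\label{evol}
\frac{\partial s}{\partial t}=\Delta s+2|\ro|^2+\frac12s(s-\bar s),\qquad\frac{\partial}{\partial t}d\mu=(\bar s-s)\,d\mu,
\end{equation}
where $\Delta=-d^*d$. The volume $V$ is constant. Choose $C$ with $|s|\leq C$ for all time, and put $\breve s(t)=\min_Xs_{g(t)}$.

For $t\geq t_0$, the given solution satisfies
$$0<32\pi^2\delta\leq\int_X|\Phi|^4d\mu\leq-\breve s\int_X|\Phi|^2d\mu$$
by (\ref{hodge}) and (\ref{W1}). So $\breve s<0$, and the Cauchy-Schwarz inequality gives $\int_X|\Phi|^4d\mu\leq\breve s^2V$. Therefore $\breve s\leq-c$, where $c=(32\pi^2\delta/V)^{1/2}$.

The function $\breve s$ is locally Lipschitz, and wherever its derivative exists, it equals $\partial s/\partial t$ at a minimum point of $s$. Thus (\ref{evol}) gives, for almost every $t\geq t_0$,
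$$\breve s'\geq\frac12\breve s(\breve s-\bar s)\geq\frac c2(\bar s-\breve s).$$
Now differentiate $V\bar s=\int_Xs\,d\mu$ by means of (\ref{evol}). Using $\int_X(s-\bar s)d\mu=0$, and then $s-\breve s\geq0$ and $s-\bar s\leq2C$, we find
\begin{align*}
2\int_X|\ro|^2d\mu&=V\bar s'+\frac12\int_X(s-\breve s)(s-\bar s)\,d\mu\\
&\leq V\bar s'+CV(\bar s-\breve s)\ \leq\ V\Big(\bar s+\frac{2C}{c}\,\breve s\Big)'.
\end{align*}
The last expression is the derivative of a bounded, locally Lipschitz function. Hence $\int_{t_0}^\infty\int_X|\ro|^2d\mu\,dt<\infty$, and in particular $\inf_{t\geq t_0}\int_X|\ro|^2d\mu=0$. But (\ref{GB}) and Theorem \ref{single} show that for every $t\geq t_0$
$$(2\chi+3\tau)(X)+\frac{1}{8\pi^2}\int_X|\ro|^2d\mu\geq\frac23\,\delta.$$
Taking the infimum over $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
A solution of the normalized Ricci flow on a closed manifold is determined by its initial metric \cite{Ham1}, so every $g(t)$ is $G$-invariant. Theorem \ref{flow} therefore applies with $\s_t=\s$ and any positive $\delta<\liminf_{t\to\infty}(c_1^{+_t}(\s))^2$. This gives the first inequality, and the second follows as in (ii).
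\end{proof}

This completes the proof of Theorem \ref{main}. We end by showing how Theorem \ref{flow} applies to the connected sums of \cite{sung2}. As in that paper, their $G$-monopole classes are supplied by the gluing theorem of \cite{sung1}, which we do not reprove and which was not used above.

\begin{xpl}
Suppose that $a+b$ and $a-b$ are $G$-monopole classes on $X$ with $a^2>0$. For any metric, the numbers $((a+b)^+)^2$ and $((a-b)^+)^2$ have mean $(a^+)^2+(b^+)^2\geq a^2$, so one of them is at least $a^2$. By Theorem \ref{flow}, a quasi-nonsingular solution with $G$-invariant initial metric can exist only if
\begin{equation}\label{pair}
(2\chi+3\tau)(X)\geq\frac23\,a^2.
\end{equation}

Let $M$ and $N$ be closed connected oriented 4-manifolds with $b_2^+(M)>1$ and $b_2^+(N)=0$, and let $\s$ be a Spin$^c$ structure on $M$ with nonzero mod 2 Seiberg-Witten invariant. Let $\mathbb Z_k$, $k\geq2$, act effectively on $N$, freely or with a fixed point, preserving the orientation and a metric of positive scalar curvature. Let $\s_N$ be an equivariant Spin$^c$ structure with $c_1^2(\s_N)=-b_2(N)$. Form the $\mathbb Z_k$-manifold $X=kM\#N$ by attaching the copies of $M$ along a free orbit. Take $a$ to be the sum of the $k$ copies of $c_1(\s)$, and $b=c_1(\s_N)$. Then \cite[Theorem 1.1]{sung1}, applied to $\s_N$ and to its conjugate, says that $a\pm b$ are $\mathbb Z_k$-monopole classes.

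The moduli space of $\s$ has nonnegative dimension, so $a^2\geq k(2\chi+3\tau)(M)$, while
$$(2\chi+3\tau)(X)=k(2\chi+3\tau)(M)-4(k-1)-4b_1(N)-b_2(N).$$
Hence (\ref{pair}) rules out a $\mathbb Z_k$-invariant quasi-nonsingular solution whenever
$$0<k(2\chi+3\tau)(M)<12(k-1)+12b_1(N)+3b_2(N).$$
This is the criterion of \cite[Theorem 2.4]{sung2}, which Sung applies to his exotic actions on $m\mathbb CP_2\#n\overline{\mathbb CP}_2$.
\end{xpl}

\begin{thebibliography}{99}

\bibitem{FZZ} F. Fang, Y. Zhang, and Z. Zhang, \emph{Non-singular solutions to the normalized Ricci flow equation}, Math. Ann. \textbf{340} (2008), 647--674; arXiv:math/0609254.

\bibitem{FM} M. Furuta and S. Matsuo, \emph{The perturbation of the Seiberg-Witten equations revisited}, arXiv:1405.1219.

\bibitem{Gur} M. Gursky, \emph{Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. \textbf{318} (2000), 417--431.

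\bibitem{Ham1} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Ham2} R. Hamilton, \emph{Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. \textbf{7} (1999), 695--729.

\bibitem{Ishida} M. Ishida, \emph{The normalized Ricci flow on four-manifolds and exotic smooth structures}, arXiv:0807.2169.

\bibitem{LB1} C. LeBrun, \emph{Weyl curvature, Einstein metrics, and Seiberg-Witten theory}, Math. Res. Lett. \textbf{5} (1998), 423--438; arXiv:math/9803093.

\bibitem{LB2} C. LeBrun, \emph{Ricci curvature, minimal volumes, and Seiberg-Witten theory}, Invent. Math. \textbf{145} (2001), 279--316; arXiv:math/0003068.

\bibitem{LB3} C. LeBrun, \emph{Einstein metrics, four-manifolds, and differential topology}, arXiv:math/0404359.

\bibitem{LB4} C. LeBrun, \emph{Four-manifolds, curvature bounds, and convex geometry}, arXiv:math/0611450.

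\bibitem{LB5} C. LeBrun, \emph{An overview of Einstein 4-manifolds}, arXiv:2609.03033.

\bibitem{sung1} C. Sung, \emph{Finite group actions and $G$-monopole classes on smooth 4-manifolds}, arXiv:1108.3875.

\bibitem{sung2} C. Sung, \emph{$G$-monopole classes, Ricci flow, and Yamabe invariants of 4-manifolds}, arXiv:1205.3871.

\end{thebibliography}

\end{document}
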